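\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\Cs}{\mathfrak{Cs}(\Sigma_{g,1})}
\newcommand{\MC}{MC_{g,1}}

\begin{document}

\title[The Chord Slide Presentation]
{A Short Proof of the Chord Slide Presentation of the Mapping Class Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bene showed that the groupoid of marked linear chord diagrams on a once
bordered surface is generated by chord slides, subject to five types of
relations. His proof starts from the presentation of the Ptolemy groupoid
and translates its relations case by case.

We give a direct proof by peak reduction. It rests on one lemma about trees
in a disk, applied once to the universal cover of the surface and once to a
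quadrilateral, and it uses neither Teichm\"uller theory nor arc complexes.
We also show that in genus one the list of relations must be read as
including one degenerate commuting square.
\end{abstract}

\maketitle

\section{Introduction}

Penner's cell decomposition of decorated Teichm\"uller space \cite{penner}
describes mapping classes as sequences of Whitehead moves on fatgraphs, and
so leads to a presentation of the Ptolemy groupoid. For a surface
$\Sigma_{g,1}$ of genus $g\geq1$ with one boundary component, Andersen, Bene
and Penner \cite{abp} attached a linear chord diagram to each fatgraph.
Bene \cite[Theorems 5.3 and 6.2]{bene1} then proved that the groupoid $\Cs$
of marked chord diagrams is generated by chord slides, subject to the
triangle, involutivity, commutativity, and left and right pentagon relations
$T$, $I$, $C$, $L$, $R$. This presentation has since been used in bordered
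Floer homology \cite{zhan} and to construct mapping class group actions from
Hopf monoids \cite{mv}.

The proof in \cite{bene1} needs the presentation of the Ptolemy groupoid, two
algorithms for turning fatgraphs into chord diagrams, multiple-chord versions
of the relations, and a case analysis in which the Ptolemy pentagon alone
accounts for twenty-four cases. Later, Bene \cite{bene2} gave a second proof
of generation by a form of Nielsen reduction, in the tradition of Zieschang
and McCool (see \cite{bd}). For the relations, his survey \cite{bene3} again
passes through the Ptolemy groupoid, and we know of no other proof.

In this paper, we obtain the generators and the relations together from a
weighted word length. The main step is to show that a tree in a disk which
no slide can shorten is determined by its vertices. In the universal cover,
this says that any two diagrams are connected by slides. In a quadrilateral,
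it says that two shortening slides which involve three chords can be
continued to a common result. What remains is a few lines of computation for
slides which involve two or four chords.

One point in the statement needs care. The relations $C$, $L$, and $R$ do
not occur when $g=1$, and $T$ and $I$ do not suffice there. The missing
relation is a square $D$ in which both ends of one chord slide along the
other. It is a case of an auxiliary commutation relation used in
\cite{bene1}, whose derivation from $T$, $L$, and $R$ requires a third chord.
We prove Bene's theorem as stated for $g\geq2$. For $g=1$ we prove it with
$D$ counted as a commutativity relation, and we show that it is false
otherwise.

Several of the ideas are borrowed. The polygon viewpoint and the use of word
length come from \cite{bene2,bene3}. Finding relations by peak reduction is
the method of McCool \cite{mccool}. The proof of Lemma \ref{lem:taut}
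combines Nielsen's cancellation argument with the usual uniqueness proof for
minimum spanning trees; slides of non-crossing trees in the Euclidean plane
are studied in \cite{aah}. Lemma \ref{lem:D} imitates the device, familiar
from Steinberg groups \cite{milnor}, of writing a generator as a commutator
by means of a third index. No result of these papers is used in our proof.

\section{Marked Chord Diagrams}

Write $\Sigma=\Sigma_{g,1}$, fix $p\in\partial\Sigma$, and put
$\pi=\pi_1(\Sigma,p)$. The inverse of $x\in\pi$ is written $\bar x$.

As in \cite{bene3}, we describe a marked chord diagram by the arcs dual to
its chords. Thus a \emph{diagram} $X$ is an isotopy class of systems of $2g$
simple arcs based at $p$, otherwise disjoint from each other and from
$\partial\Sigma$, which cut $\Sigma$ into a single polygon. We call these
arcs the \emph{chords} of $X$. They form a free basis of $\pi$. Since
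homotopic arc systems are isotopic (see \cite[Sections 1.2 and 2.3]{fm}), $X$
is determined by this basis, taken up to order and inversion.

One side of the polygon is $\partial\Sigma$. The other $4g$ sides spell the
\emph{boundary word} of $X$, in which each basis element and each inverse
occurs once. Placing these letters along a line and joining each to its
inverse gives the marked bordered chord diagram of \cite{bene1}, whose chord
ends are the letters.

The groupoid $\Cs$ has the diagrams as its objects, with exactly one morphism
between any two. (In \cite{bene1} it is defined as a full subgroupoid of the
fundamental groupoid of a contractible space, which comes to the same thing.)

\subsection{Chord slides}

A \emph{corner} of $X$ is a pair $ab$ of consecutive letters of the boundary
word. It spans a triangle in the polygon with sides $a$, $b$, and $ab$. There
are two slides at this corner. The \emph{slide of $a$ along $b$} replaces the
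chord $b$ by $b'=ab$, and the \emph{slide of $b$ along $a$} replaces the
chord $a$ by $a'=ab$. Their effects on the boundary word are
\[
(ab,\ \bar b)\longmapsto(b',\ \bar b'a)
\qquad\text{and}\qquad
(ab,\ \bar a)\longmapsto(a',\ b\bar a').
\]
No corner has the form $a\bar a$, and $ab$ and $\bar b\bar a$ are never both
corners, since in either case gluing up the polygon would produce a vertex in
the interior of $\Sigma$. Hence each corner involves two different chords,
and different slides of $X$ give different diagrams.

\begin{observation}\label{obs:annulus}
Write the boundary word as $\alpha\,y\,\beta\,\bar y\,\gamma$, where $y$ is a
letter. Cutting $\Sigma$ along all chords except $y$ gives an annulus. One of
its boundary circles consists of $\partial\Sigma$ and sides spelling
$\alpha\gamma$, and the other spells the cyclic word $\beta$. The arc $y$
joins a vertex of one circle to a vertex of the other. Sliding a letter along
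$y$ or $\bar y$ moves an endpoint of this arc across the side bearing that
letter. We call the slide \emph{outer} if the letter is in $\alpha\gamma$ and
\emph{inner} if it is in $\beta$. An outer slide replaces $y$ by $uy$, and an
inner slide replaces $y$ by $yv$, where $u^{\pm1}$ or $v^{\pm1}$ is the
letter slid.
\end{observation}

\section{Relations in $\Cs$}

Here are the five relations of \cite{bene1}. In the last two, $abc$ are
consecutive letters belonging to three different chords, and we display only
these chords.

\begin{itemize}
\item Triangle $T$: The two slides at a corner give diagrams which again
differ by a slide. Each of the three diagrams contains two sides of the same
triangle.
\item Involutivity $I$: A slide cancels with the slide which undoes it.
\item Commutativity $C$: Slides at two corners which involve four different
chords commute.
\item Left Pentagon $L$: The following two sequences agree.
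\begin{gather*}
\{a,b,c\}\to\{ab,b,c\}\to\{abc,b,c\}\to\{abc,bc,c\},\\
\{a,b,c\}\to\{a,bc,c\}\to\{abc,bc,c\}.
\end{gather*}
\item Right Pentagon $R$: The following two sequences agree.
\begin{gather*}
\{a,b,c\}\to\{a,b,bc\}\to\{a,b,abc\}\to\{a,ab,abc\},\\
\{a,b,c\}\to\{a,ab,c\}\to\{a,ab,abc\}.
\end{gather*}
\end{itemize}

We shall meet three further commuting squares. In the square $O$, the two
ends of one chord slide along two different chords. An outer and an inner
slide along the same chord also commute, by Observation \ref{obs:annulus}.
We call the resulting square $A$ if the two letters slid belong to different
chords, and $D$ if they are the two ends of one chord.

Let $K$ be the $2$-complex with a vertex for each diagram, an edge for each
pair of mutually inverse slides, and a $2$-cell for each instance of $T$,
$C$, $L$, and $R$. Slides generate $\Cs$ exactly when $K$ is connected, and
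the five relations are then complete exactly when $K$ is simply connected.
Let $K^+$ be obtained from $K$ by filling in the squares $D$ as well.

\subsection{The quadrilateral}\label{sect:quad}

Suppose that two corners of $X$ together involve exactly three chords. They
determine a quadrilateral $Q$ in $\Sigma$, embedded except that its vertices
all lie at $p$. If the corners are $ab$ and $bc$, then $Q$ is cut off from
the polygon by the diagonal $abc$. Otherwise their triangles have disjoint
interiors, and $Q$ is the union of these triangles along the common chord.
In both cases the three chords are sides or diagonals of $Q$ and form a
non-crossing spanning tree on its four vertices. The remaining chords meet
$Q$ only at $p$.

Number the vertices $0,1,2,3$ in the direction in which boundary words are
read. There are twelve non-crossing spanning trees, which we index by
$j\in\mathbb Z/8$ as follows.
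\[
\begin{array}{c|cccc}
j&0&1&2&3\\ \hline
W_j&01,12,23&02,12,23&03,12,23&03,13,23\\
W_{j+4}&01,03,23&01,02,03&01,03,12&01,12,13\\
N_j=N_{j+4}&01,02,23&02,03,12&03,12,13&01,13,23
\end{array}
\]
Rotating $Q$ by one step adds $2$ to $j$. Each tree has two corners, that is,
two pairs of edges which are consecutive at a vertex, and each corner spans a
triangle in $Q$ which the tree does not enter. So if a tree forms a diagram
with the remaining chords of $X$, its corners are corners of that diagram,
and the slides at them give other trees in the table. These slides form the
eight triangles $W_jW_{j+1}N_j$, whose union is connected. Thus all twelve
trees give diagrams, and we obtain a subgraph $K_Q$ of $K$. It contains all
slides at the two given corners of $X$.

\begin{lemma}\label{lem:quad}
Every loop in $K_Q$ is null-homotopic in $K$.
\end{lemma}

\begin{proof}
The triangles $W_jW_{j+1}N_j$ are relations $T$. The cycle
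\[
P_j=W_jW_{j+1}W_{j+2}W_{j+3}N_{j+3}
\]
is the relation $L$ at $W_0$ when $j=0$, and the relation $R$ at $W_4$ when
$j=1$. By rotation, every $P_j$ bounds a $2$-cell.

Let $r_j$ be the path $W_jN_jW_{j+4}$, so that $r_{j+4}$ is the reverse of
$r_j$. Using the triangles, we can push any loop off the edges $N_jW_{j+1}$.
It then runs in the union of the octagon $W_0W_1\cdots W_7$ and the paths
$r_j$. The triangle $W_jW_{j+1}N_j$ and the pentagon $P_{j+1}$ show that
\[
r_j\simeq W_jW_{j+1}W_{j+2}W_{j+3}W_{j+4}.
\]
So every loop can be pushed into the octagon. The octagon itself is homotopic
to $r_0r_4$, which is trivial.
\end{proof}

A square $O$ or $A$ lies in the graph $K_Q$ determined by its two corners. Up
to rotation it is $W_1N_0W_5N_1$ or $W_0N_0W_4N_3$, respectively. Hence these
squares are null-homotopic in $K$.

\subsection{The square $D$}

\begin{lemma}\label{lem:D}
The squares $D$ are null-homotopic in $K$ if $g\geq2$, but not if $g=1$.
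\end{lemma}

\begin{proof}
Let $g\geq2$. In the annulus of Observation \ref{obs:annulus}, a square $D$
moves one endpoint of $y$ across a side $x$, and the other endpoint across
the side $\bar x$ on the other circle. There are $4g-2>2$ lettered sides, so
one of these two, say $x$, is adjacent to a side $z$ belonging to a third
chord. Suppose that $z$ follows $x$; the other case is the mirror image.

Move the first endpoint of $y$ on across $z$, so that $x\,z\,y^{\pm1}$ are
consecutive letters, and consider the pentagon $R$ at these letters. Three of
its edges move this endpoint, across $z$, across $x$, and across $xz$. The
other two slide $x$ along $z$, which merges the sides $x$ and $z$ and
subdivides $\bar z$, but leaves the side $\bar x$ intact. So at each of the
five vertices we can move the second endpoint of $y$ across $\bar x$, and
this move commutes with all five edges. We obtain a prism whose top and
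bottom are pentagons $R$. Its lateral faces are two squares $A$, two squares
$O$, and the given square $D$. All faces other than $D$ are null-homotopic in
$K$, and therefore so is $D$.

If $g=1$, there are only two chords, so the $2$-cells of $K$ are triangles,
and each edge lies in exactly one of them. The boundary of a $2$-chain thus
contains, with any edge, all three edges of its triangle. Hence a square is
not even null-homologous.
\end{proof}

Allowing chords to coincide in $C$, $L$, or $R$ would not help in genus one,
as long as the two slides in $C$ are along different chords. The pentagons
have no meaning when $c=\bar a$. A slide of $x$ along $y$ and a slide of $y$
along $x$ do not commute, since modulo $2$ the two orders give the bases
$\{y,x+y\}$ and $\{x,x+y\}$.

\section{Lengths and Taut Trees}

Fix a diagram $X_0$, and give its chords positive weights which are linearly
independent over $\mathbb Q$. For $x\in\pi$, let $\ell(x)$ be the total
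weight of the reduced word for $x$ in the basis $X_0$. The \emph{height} of a
diagram is
\[
h(X)=\sum_{x\in X}\ell(x),
\]
summed over its $2g$ chords. Both $\ell$ and $h$ take only finitely many
values below any given bound. We call a slide \emph{descending} if it lowers
$h$.

\begin{observation}\label{obs:ties}
Different chords of a diagram have different lengths. Indeed, if
$\ell(x)=\ell(y)$, then each generator occurs equally often in $x$ and in
$y$, ignoring signs. So $x$ and $y$ agree in $H_1(\Sigma;\mathbb Z/2)$, which
is impossible for two members of a basis. Any two sides of the triangle at a
corner are chords of a common diagram, so every slide changes the height.
\end{observation}

The universal cover $\widetilde\Sigma$ is a closed disk with a Cantor set
removed from its boundary circle. The lifts of $p$ lie on this circle, and we
identify them with the elements of $\pi$. The chords of a diagram $X$ lift to
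the Cayley tree $\Gamma_X$ of the basis $X$, and $d(u,v)=\ell(\bar uv)$ is
the path metric of the weighted tree $\Gamma_{X_0}$. Like every tree metric,
it satisfies the four-point condition \cite{buneman}
\begin{equation}\label{eq:four}
d(a,b)+d(c,e)\leq\max\{d(a,c)+d(b,e),\ d(a,e)+d(b,c)\}.
\end{equation}
If $a,b,c,e$ occur in this order around the circle, in either direction, then
the paths in $\Gamma_{X_0}$ from $a$ to $c$ and from $b$ to $e$ must meet.
The triangle inequality through a common point gives
\begin{equation}\label{eq:cross}
d(a,c)+d(b,e)\geq d(a,b)+d(c,e).
\end{equation}

By a \emph{plane tree} we mean a locally finite tree in $\widetilde\Sigma$
whose vertices lie in $\pi$ and whose edges are properly embedded arcs with
disjoint interiors. The edges at a vertex are linearly ordered, in the same
way as their other endpoints on the circle. Two consecutive edges $uv$ and
$vw$ form a \emph{corner}. We call the tree \emph{taut} if at every corner
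\[
d(u,w)>\max\{d(u,v),\,d(v,w)\}.
\]

\begin{lemma}\label{lem:taut}
Two taut plane trees with the same vertices join the same pairs of vertices.
\end{lemma}

\begin{proof}
We claim that for every path $v_0,\dots,v_k$ without backtracking in a taut
tree, with $k\geq2$,
\begin{equation}\label{eq:grow}
d(v_0,v_k)>\max\{d(v_0,v_{k-1}),\,d(v_1,v_k)\}.
\end{equation}

First let $k=2$, and write the path as $u,v,w$. If its edges are consecutive
at $v$, there is nothing to prove. Otherwise, let $vw'$ be the edge between
them which is next to $vw$. By \eqref{eq:cross} for $v,u,w',w$ and by
tautness,
\[
d(v,w')+d(u,w)\geq d(v,u)+d(w',w)>d(v,u)+d(v,w').
\]
So $d(u,w)>d(u,v)$, and by symmetry $d(u,w)>d(v,w)$.

Now let $k\geq3$, and write $a,b,c,e$ for $v_0,v_1,v_{k-1},v_k$. By
induction, $d(a,c)$ exceeds $d(a,b)$ and $d(b,c)$, while $d(b,e)$ exceeds
$d(c,e)$ and $d(b,c)$. In particular $d(a,c)+d(b,e)>d(a,b)+d(c,e)$, so the
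four-point condition forces
\[
d(a,c)+d(b,e)\leq d(a,e)+d(b,c).
\]
Since $d(b,c)$ is smaller than each term on the left, $d(a,e)$ is larger than
each of them. This proves \eqref{eq:grow}.

It follows that two non-adjacent vertices of a taut tree are farther apart
than the endpoints of any edge on the path between them. Suppose now that two
taut trees on the same vertices differ. Among the pairs joined in just one of
them, choose $u,w$ with $d(u,w)$ least, say joined in the first tree. Every
edge of the path from $u$ to $w$ in the second tree is shorter, and so
belongs to the first tree as well. The first tree then contains a cycle,
which is absurd.
\end{proof}

\begin{corollary}\label{cor:sink}
Exactly one vertex of $K$ has no descending edge. Likewise, exactly one
vertex of each graph $K_Q$ has no descending edge in $K_Q$.
\end{corollary}

\begin{proof}
A vertex of least height has no descending edge, so we need only prove
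uniqueness. By Observation \ref{obs:ties}, neither slide at a corner $ab$
descends precisely when $\ell(ab)>\max\{\ell(a),\ell(b)\}$.

The corners of $\Gamma_X$ are the lifts of the corners of $X$. So if $X$ has
no descending slide, then $\Gamma_X$ is a taut tree with vertex set $\pi$.
By Lemma \ref{lem:taut}, this determines the basis $X$.

For $K_Q$, lift $Q$ to $\widetilde\Sigma$. The four vertices of the lift are
distinct, because the sides and diagonals of $Q$ are chords of diagrams and
hence nontrivial in $\pi$. The twelve trees lift to plane trees on these four
vertices. A tree with no descending edge in $K_Q$ is taut, and Lemma
\ref{lem:taut} applies again.
\end{proof}

\section{Peak Reduction}

\begin{lemma}\label{lem:peak}
Let $X\to X_1$ and $X\to X_2$ be descending slides. Then the path $X_1XX_2$
is homotopic in $K^+$, relative to its endpoints, to an edge path all of
whose vertices are lower than $X$.
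\end{lemma}

\begin{proof}
If the slides are at the same corner, then either $X_1=X_2$, or $X_1$ and
$X_2$ are joined by the third edge of a triangle $T$. So assume that the
corners are different. Together they involve four, three, or two chords.

If there are four chords, the slides span a square $C$. Its fourth vertex has
height $h(X_1)+h(X_2)-h(X)<h(X)$.

If there are three, both slides lie in a graph $K_Q$. Descend in $K_Q$ from
$X_1$ and from $X_2$ for as long as possible. By Corollary \ref{cor:sink},
the two descents end at the same vertex. They form a path from $X_1$ to $X_2$
below $X$, and this is homotopic to $X_1XX_2$ by Lemma \ref{lem:quad}.

Finally, suppose that there are two chords $x$ and $y$, with
$\ell(x)<\ell(y)$. If one of our slides replaces $x$, then the new chord is
shorter than $y$ too, so the other slide at that corner also descends. By the
case of a single corner, we may therefore assume that both slides replace
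$y$. The four-point condition \eqref{eq:four} for $1,y,\bar x,x$ reads
\[
\ell(y)+\ell(x^2)\leq\ell(x)+\max\{\ell(\bar xy),\,\ell(xy)\}.
\]
Since $\ell(x^2)\geq\ell(x)$ in a free group, $xy$ and $\bar xy$ are not both
shorter than $y$. The same holds for $yx$ and $y\bar x$, by taking inverses.
Thus one slide is outer and the other is inner. They replace $y$ by $uy$ and
by $yv$, with $u,v\in\{x,\bar x\}$, and they span a square $D$ whose fourth
vertex has the chord $uyv$ in place of $y$. By \eqref{eq:four} for
$1,y,\bar u,yv$,
\[
\ell(y)+\ell(uyv)\leq\max\{2\ell(x),\ \ell(yv)+\ell(uy)\}<2\ell(y).
\]
So the fourth vertex is lower than $X$.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Chord slides generate $\Cs$. If $g\geq2$, every relation among them follows
from $T$, $I$, $C$, $L$, and $R$. If $g=1$, the same is true once the
commuting square $D$ is included, and $D$ cannot be omitted.
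\end{theorem}

\begin{proof}
Any sequence of descending slides terminates, and by Corollary
\ref{cor:sink} all maximal such sequences end at the same diagram. So $K$ is
connected.

Consider a nonconstant edge loop in $K^+$. Adjacent vertices have different
heights, so each highest vertex of the loop lies between two lower ones.
Applying Lemma \ref{lem:peak} at all of the highest vertices gives a freely
homotopic loop of smaller maximal height. This can be repeated only finitely
often, so we reach a constant loop. Hence $K^+$ is simply connected. By Lemma
\ref{lem:D}, $K$ is simply connected if $g\geq2$, and is not if $g=1$.
\end{proof}

\section{Presentations}

The mapping class group $\MC$ acts freely on the set of diagrams, and its
orbits are the unmarked bordered chord diagrams. The action preserves slides
and relations. So the group presentations in \cite[Section 7]{bene1} follow
as they do there.

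\begin{corollary}
Let $G$ be a subgroup of $\MC$, for instance $\MC$ itself or the Torelli
group. Then $G$ is isomorphic to the group of sequences of slides on
$G$-orbits of diagrams which begin and end at a given orbit, modulo the
relations of Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
Fix a diagram $X$ in the given orbit. Each such sequence lifts uniquely to a
sequence of slides from $X$ to $\varphi(X)$, for a unique $\varphi\in G$. By
Theorem \ref{thm:main}, every $\varphi$ arises, and two sequences give the
same $\varphi$ exactly when they differ by the relations. Concatenation of
sequences corresponds to multiplication in $G$.
\end{proof}

For example, in genus one the only unmarked diagram is $xy\bar x\bar y$. Let
$s$ and $t$ be the leftward slides of its second and third letters. The
relation $T$ identifies the rightward slide of the first letter with $st$,
and the other three slides are the inverses of these. The square $D$ then
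reads $sts=tst$, the usual presentation of $MC_{1,1}$.

\end{document}
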